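\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Polynomial interpolation and the generalized\\[4pt]
nuclear democracy theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We give a short proof of Li's generalized nuclear
democracy theorem, and of his construction of a Hom functor for modules for a
vertex operator algebra, by using the fact that a polynomial is determined by its
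values at large integers.

\section{Introduction}

Vertex operator algebras ([B], [FLM], [FHL]) provide a common framework for the
WZW models and the minimal models of conformal field theory. In these models an
intertwining operator was first understood as a primary field ([BPZ], [TK]), which
is attached only to the lowest weight vectors of a module. An intertwining operator
in the sense of [FHL] attaches a field to every vector of the module. The nuclear
democracy theorem of Tsuchiya and Kanie [TK] reconciles the two notions for
$\widehat{sl}_2$, and Li ([L2], [L3]) reconciled them for all rational vertex
operator algebras.

Li's theorem reads as follows. Let $V$ be rational, let $W_1,W_2,W_3$ be
irreducible $V$-modules, and let $U$ be the lowest weight subspace of $W_1$.
Suppose that a linear map $\Phi(\cdot,x):U\to\Hom(W_2,W_3)\{x\}$ satisfies
$[L(-1),\Phi(u,x)]=\frac{d}{dx}\Phi(u,x)$ and
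\begin{multline}\label{hyp}
(z-x)^{\wt a-1}Y(a,z)\Phi(u,x)-(-x+z)^{\wt a-1}\Phi(u,x)Y(a,z)\\
=z^{-1}\delta(x/z)\,\Phi(a_{\wt a-1}u,x)
\end{multline}
for $u\in U$ and homogeneous $a\in V$. Then $\Phi$ extends uniquely to an
intertwining operator of type $\binom{W_3}{W_1\,W_2}$. There is also a form for
arbitrary $V$ [L3, Theorem 4.12], in which the module generated by $U$ is part of
the conclusion. We prove both forms (Theorem \ref{main}), allowing $W_2$ and $W_3$
to be arbitrary weak modules.

The difficulty lies in showing that the fields from $W_2$ to $W_3$ that are local
with $V$ form a weak $V$-module. Li gave a direct verification in [L1]. In [L3] he
deduced it from a long delta-function computation for tensor products
[L3, Theorem 3.10], together with left and right actions of a Lie algebra $g(V)$,
Dong's lemma, and the equivalence of the Jacobi identity with commutativity and
associativity. A variant of the theorem was obtained from restricted conformal
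blocks in one arXiv version of [Liu], and an analogue for affine generalized Verma
modules was proved by formal calculus in [MY]. Related module structures on spaces
of functionals are constructed in [HL], [L4] and [GZ].

Our proof inserts a factor $(z/x)^m$ into the residue that defines the action of
$a_n$ on a field. Locality then means that the result is a polynomial in $m$, and
each of the three things to be checked becomes a statement about polynomials.
\begin{itemize}
\item The action preserves locality, because sums and products of polynomials are
polynomials.
\item The Jacobi identity for the intertwining operator is Newton's interpolation
formula.
\item The Jacobi identity for the module is the case $m=0$ of a polynomial
identity. On a given vector of $W_2$ and for large $m$, this identity is just the
Jacobi identity of $W_3$.
\end{itemize}
Thus the Jacobi identity for the module is inherited rather than computed. We need
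no delta-function calculus, tensor products, associativity theorems, Zhu algebras
or conformal blocks. The only facts quoted without proof are Newton's formula and
the first consequences of the module axioms, all stated in Section 2.

Several ingredients are borrowed. The spaces of local fields, the action on them,
the statements of Theorems \ref{module} and \ref{hom}, and the plan of deducing
nuclear democracy from these theorems are due to Li ([L1]--[L3]). Tuite [T] has
treated locality and the basic identities of vertex algebras by Newton's forward
differences, and Lemma \ref{poly} is of this kind. Proposition \ref{stable} is a
case of Dong's lemma [L1, Proposition 3.2.7]. The idea of transporting a Jacobi
identity between two actions that agree after multiplication by a power of a
linear factor occurs in Li's work on regular representations [L4]. Our
contribution is to apply that idea directly to the evaluation of fields, with the
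exponent as the variable of interpolation, so that one device gives the whole
theorem.

Section 2 fixes the definitions. In Section 3 we construct the Hom functor by
finite differences, and in Section 4 we deduce the nuclear democracy theorem.

\section{Preliminaries}

In this section we recall the definitions and record a standard lemma on lowest
weight modules. We fix a vertex operator algebra $(V,Y,{\bf 1},\omega)$ over $\C$
and write $Y(a,z)=\sum_n a_nz^{-n-1}$ and $L(n)=\omega_{n+1}$. Binomials are
expanded in nonnegative powers of the second summand, and
$\delta(x)=\sum_{n\in\Z}x^n$. For a vector space $X$, we denote by $X\{x\}$ the
space of formal sums $\sum_{\alpha\in\C}v_\alpha x^{-\alpha-1}$ with
$v_\alpha\in X$. Such a sum is {\em truncated} if, for each $\alpha$, we have
$v_{\alpha+n}=0$ for all large integers $n$. Laurent series in
$({\rm End}\,X)((x))$ act on truncated sums.

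\begin{de}\rm
A {\em weak $V$-module} is a vector space $W$ with operators $a_n$
($a\in V$, $n\in\Z$), linear in $a$, such that $a_nw=0$ for $n$ large (depending
on $a$ and $w\in W$), ${\bf 1}_n=\delta_{n,-1}$, and the Jacobi identity
\begin{equation}\label{jac}
\sum_{i\ge0}(-1)^i\binom ri\bigl(a_{p+r-i}b_{q+i}-(-1)^rb_{q+r-i}a_{p+i}\bigr)
=\sum_{j\ge0}\binom pj(a_{r+j}b)_{p+q-j}
\end{equation}
holds for $a,b\in V$ and $p,q,r\in\Z$.
\end{de}

On a weak module one has $Y(L(-1)a,z)=\frac d{dz}Y(a,z)$ [DLM, Lemma 2.2]. The
case $r=0$ of (\ref{jac}) is the commutator formula
\begin{equation}\label{comm}
[a_m,Y(b,z)]=\sum_{j\ge0}\binom mj z^{m-j}Y(a_jb,z).
\end{equation}
In particular, for homogeneous $a$,
\begin{equation}\label{vir}
[L(-1),a_n]=-na_{n-1},\qquad [L(0),a_n]=(\wt a-n-1)a_n.
\end{equation}
We call $\wt a-n-1$ the {\em degree} of $a_n$.

Let $W_{(\lambda)}$ denote the $\lambda$-eigenspace of $L(0)$. A weak module is a
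{\em module} if $W=\bigoplus_\lambda W_{(\lambda)}$ and, for each $\lambda$,
$\dim W_{(\lambda)}<\infty$ and $W_{(\lambda-n)}=0$ for all large integers $n$. A
weak module is {\em $\N$-gradable} if it has an $\N$-grading for which the
operators $a_n$ have the above degrees. The algebra $V$ is {\em rational} if all
$\N$-gradable weak modules are completely reducible.

\begin{de}\label{dint}\rm
Let $W_1,W_2,W_3$ be weak modules. A {\em field} from $W_2$ to $W_3$ is an element
$\Psi(x)\in\Hom(W_2,W_3)\{x\}$ such that $\Psi(x)v$ is truncated for every
$v\in W_2$. An {\em intertwining operator} of type $\binom{W_3}{W_1\,W_2}$ is a
linear map $w\mapsto I(w,x)$ from $W_1$ to such fields, with
$I(L(-1)w,x)=\frac d{dx}I(w,x)$ and
\begin{multline}\label{ijac}
\Res_z\,(z/x)^m\bigl((z-x)^nY(a,z)I(w,x)-(-x+z)^nI(w,x)Y(a,z)\bigr)\\
=\sum_{i\ge0}\binom mi x^{-i}I(a_{n+i}w,x)
\end{multline}
for $a\in V$, $w\in W_1$ and $m,n\in\Z$.
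\end{de}

This is the definition of [FHL] and [L3]. Indeed (\ref{ijac}) is $x^{-m}$ times
the coefficient of $x_0^{-n-1}x_1^{-m-1}$ in their Jacobi identity, with $x_2=x$.

\begin{lem}\label{low}
Let $T$ be a subspace of a weak module such that $L(0)$ acts on $T$ as a scalar
$h$, the operators $a_n$ of degree zero preserve $T$, and those of negative degree
kill $T$. Let $W$ be the submodule generated by $T$. Then
$W=\bigoplus_{n\in\N}W_{(h+n)}$ and $W_{(h)}=T$. If $V$ is rational, then every
submodule $K\subseteq W$ with $K\cap T=0$ is zero.
\end{lem}

\pf Consider a word in homogeneous operators $a_n$ applied to a vector of $T$. By
(\ref{comm}), a letter of degree $\le0$ can be moved to the right end modulo
shorter words, and there it maps $T$ into $T$. By induction on the length, $W$ is
spanned by words in letters of positive degree applied to $T$. Now (\ref{vir})
gives the first assertion, and shows that $W$ is $\N$-gradable with all its
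submodules graded. If $V$ is rational, then $W=K\oplus K'$ for some submodule
$K'$. Taking $h$-eigenspaces gives $T=(K\cap T)\oplus(K'\cap T)\subseteq K'$. Hence
$K'=W$ and $K=0$.\epf

Finally, for a function $P$ from $\Z$ to a complex vector space, put
$\Delta P(m)=P(m+1)-P(m)$. Then $P$ is a polynomial if and only if $\Delta^kP=0$
for some $k$, and in that case {\em Newton's formula} holds:
\[
P(m)=\sum_{i\ge0}\binom mi(\Delta^iP)(0)\qquad(m\in\Z).
\]

\section{Finite differences and the Hom functor}

In this section we show that local fields form a weak module, and we describe
intertwining operators as homomorphisms into it. We fix weak modules $W_2$ and
$W_3$; all fields go from $W_2$ to $W_3$.

\begin{de}\rm
A field $\Psi$ is {\em local} if for each $a\in V$ there is $k\in\N$ with
\begin{equation}\label{loc}
(z-x)^k\bigl(Y(a,z)\Psi(x)-\Psi(x)Y(a,z)\bigr)=0.
\end{equation}
Let $E$ be the $\C[x,x^{-1}]$-module of local fields. Let $G\subseteq E$ be the
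subspace of those satisfying $[L(-1),\Psi(x)]=\frac d{dx}\Psi(x)$.
\end{de}

The elements of $G$ are Li's generalized intertwining operators. For a field
$\Psi$, $a\in V$ and $m,n\in\Z$, set
\begin{equation}\label{act}
a_n^{(m)}\cdot\Psi=\Res_z\,(z/x)^m
\bigl((z-x)^nY(a,z)\Psi(x)-(-x+z)^n\Psi(x)Y(a,z)\bigr).
\end{equation}
The dot distinguishes this action from composition of operators. On a vector
$v\in W_2$, the first term is an element of $({\rm End}\,W_3)((x))$ applied to
$\Psi(x)v$. The second term is a finite $\C[x,x^{-1}]$-linear combination of the
series $\Psi(x)a_kv$ with $k\ge m$. Hence $a_n^{(m)}\cdot\Psi$ is a field. We
abbreviate $a_n^{(0)}\cdot\Psi$ to $a_n\cdot\Psi$.

The operators (\ref{act}) commute with multiplication by $x$. Since
$z/x-1=x^{-1}(z-x)$, their differences with respect to $m$ are
\begin{equation}\label{diff}
\Delta^i\,a_n^{(m)}=x^{-i}a_{n+i}^{(m)}\qquad(i\in\N).
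\end{equation}

\begin{lem}\label{poly}
A field $\Psi$ is local if and only if
$a_0^{(m)}\cdot\Psi=x^{-m}[a_m,\Psi(x)]$ is a polynomial in $m$ for each
$a\in V$. In that case $a_n\cdot\Psi=0$ for large $n$, and for all $m,n\in\Z$,
\begin{equation}\label{newton}
a_n^{(m)}\cdot\Psi=\sum_{i\ge0}\binom mi x^{-i}\,a_{n+i}\cdot\Psi .
\end{equation}
\end{lem}

\pf Equation (\ref{loc}) says that $a_k^{(m)}\cdot\Psi=0$ for all $m$. By
(\ref{diff}), this means that $\Delta^k$ kills $a_0^{(m)}\cdot\Psi$. If it holds,
further differences give $a_n^{(m)}\cdot\Psi=0$ for all $n\ge k$. So, for every
$n\in\Z$, a power of $\Delta$ kills $a_n^{(m)}\cdot\Psi$, and (\ref{newton}) is
Newton's formula.\epf

\begin{prop}\label{stable}
If $\Psi\in E$, $b\in V$ and $n\in\Z$, then $b_n\cdot\Psi\in E$.
\end{prop}

\pf Apply $x^{-m}[a_m,-]$ to the formula (\ref{act}) for $b_n\cdot\Psi$. The
Leibniz rule and (\ref{comm}) give
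\[
a_0^{(m)}\cdot(b_n\cdot\Psi)=b_n\cdot(a_0^{(m)}\cdot\Psi)
+\sum_{j\ge0}\binom mj x^{-j}(a_jb)_n^{(m-j)}\cdot\Psi .
\]
Only finitely many $a_jb$ are nonzero. By Lemma \ref{poly} the right side is a
polynomial in $m$, and therefore $b_n\cdot\Psi$ is local.\epf

\begin{thm}\label{module}
With the operators $\Psi\mapsto a_n\cdot\Psi$, the space $E$ is a weak
$V$-module.
\end{thm}

\pf Truncation is part of Lemma \ref{poly}, and
${\bf 1}_n\cdot\Psi=\Res_z((z-x)^n-(-x+z)^n)\Psi=\delta_{n,-1}\Psi$. It remains to
prove (\ref{jac}). Fix $a,b\in V$ and $p,q,r\in\Z$.

The operators $c_n$ ($c\in V$) act on $E$ and, coefficientwise, on $W_3\{x\}$.
For $f=\sum_nf_n(x)y^n$ in $R=\C[x^{\pm1},y^{\pm1}]$, put
$c[f]=\sum_nf_n(x)c_n$ on either space. For $f,g\in R$, put
\begin{multline*}
J(f,g)=\sum_{i\ge0}(-1)^i\binom ri
\bigl(a[y^{r-i}f]\,b[y^ig]-(-1)^r\,b[y^{r-i}g]\,a[y^if]\bigr)\\
-\sum_{j\ge0}\frac1{j!}(a_{r+j}b)[g\,\partial_y^jf].
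\end{multline*}
These sums are finite on each element of $E$, and coefficientwise finite on each
element of $W_3\{x\}$. The expression $J$ is $\C[x^{\pm1}]$-bilinear, and
(\ref{jac}) is the equation $J(y^p,y^q)=0$. Since $W_3$ is a weak module, every
$J(f,g)$ vanishes on $W_3\{x\}$.

We compare the two spaces by evaluation. Fix $v\in W_2$, put $\theta=1+y/x\in R$,
and define
\[
\varepsilon:E\to W_3\{x\},\qquad \varepsilon(\Psi)=e^{-xL(-1)}\Psi(x)v.
\]
We claim that if $c\in V$, $m\in\N$ and $c_kv=0$ for all $k\ge m$, then
\begin{equation}\label{key}
\varepsilon(c[f]\cdot\Psi)=c[f]\,\varepsilon(\Psi)
\qquad\text{for all }f\in\theta^mR,\ \Psi\in E.
\end{equation}
It is enough to take $f=\theta^my^n$. Then $c[f]\cdot\Psi=c_n^{(m)}\cdot\Psi$ by
(\ref{newton}), and the second term of (\ref{act}) kills $v$. By (\ref{vir}),
on $W_3$ we have
\[
\Res_z(z-x)^lY(c,z)=\sum_{j\ge0}\binom lj(-x)^jc_{l-j}
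=e^{xL(-1)}c_le^{-xL(-1)}\qquad(l\in\Z).
\]
Expanding $(z/x)^m$ in powers of $z-x$, we obtain
\[
(c[f]\cdot\Psi)(x)v
=\sum_{i=0}^m\binom mi x^{-i}\Res_z(z-x)^{n+i}Y(c,z)\Psi(x)v
=e^{xL(-1)}c[f]\,\varepsilon(\Psi),
\]
which is (\ref{key}).

Now fix $\Psi\in E$, and for $m\in\N$ consider
\[
P(m)=J(\theta^my^p,\theta^my^q)\cdot\Psi
=\sum_{s,t\ge0}\binom ms\binom mt x^{-s-t}J(y^{p+s},y^{q+t})\cdot\Psi .
\]
By truncation in $E$, each of the families
\[
a_{p+r-i+s}\cdot(b_{q+i+t}\cdot\Psi),\qquad
b_{q+r-i+t}\cdot(a_{p+i+s}\cdot\Psi),\qquad
(a_{r+i}b)_{p+q-i+s+t}\cdot\Psi
\]
is nonzero for only finitely many $(i,s,t)\in\N^3$. (In the first, for example,
the inner operator bounds $i$ and $t$, and then the outer one bounds $s$.) Hence
$P$ is a polynomial.

Only finitely many elements of $V$ occur in $J$, namely $a$, $b$ and the
$a_{r+j}b$. Moreover, every argument in square brackets in
$J(\theta^my^p,\theta^my^q)$ lies in $\theta^mR$. So for large $m$ we may apply
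(\ref{key}) term by term, and we get
\[
\varepsilon(P(m))=J(\theta^my^p,\theta^my^q)\,\varepsilon(\Psi)=0.
\]
A polynomial that vanishes for all large $m$ vanishes at $m=0$. Thus
$\varepsilon(J(y^p,y^q)\cdot\Psi)=0$. Since $e^{-xL(-1)}$ is invertible and $v$ is
arbitrary, $J(y^p,y^q)\cdot\Psi=0$.\epf

\begin{thm}\label{hom}
The space $G$ is a submodule of $E$. For any weak module $W$, the intertwining
operators of type $\binom{W_3}{W\,W_2}$ are exactly the $V$-homomorphisms
$W\to G$.
\end{thm}

\pf By (\ref{act}), $L(-1)\cdot\Psi=[L(-1),\Psi(x)]$. So $G$ is defined in $E$ by
the equation $L(-1)\cdot\Psi=\Psi'$, where the prime denotes $d/dx$. For
$\Psi\in G$, differentiating (\ref{act}) and using (\ref{vir}) in $E$ gives
\[
(a_n\cdot\Psi)'=a_n\cdot\Psi'-na_{n-1}\cdot\Psi=L(-1)\cdot(a_n\cdot\Psi).
\]
Thus $G$ is a submodule.

A homomorphism $I:W\to G$ satisfies $I(L(-1)w)=L(-1)\cdot I(w)=I(w)'$, and
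(\ref{newton}) for $\Psi=I(w)$ is (\ref{ijac}). Conversely, let $I$ be an
intertwining operator. For large $n$, (\ref{ijac}) shows that $I(w)$ is local. For
$m=0$ it reads $a_n\cdot I(w)=I(a_nw)$. Finally
$L(-1)\cdot I(w)=I(L(-1)w)=I(w)'$, so $I(w)\in G$.\epf

\section{The generalized nuclear democracy theorem}

In this section we apply Theorem \ref{hom} to the submodule of $G$ generated by
the given fields. As in [L3], let $g(V)_0$ be the degree-zero part of the Lie
algebra
\[
g(V)=(\C[t,t^{-1}]\otimes V)\big/
{\rm Im}\bigl(\tfrac d{dt}\otimes1+1\otimes L(-1)\bigr).
\]
It is spanned by the classes of $t^{\wt a-1}\otimes a$ for homogeneous $a$, whose
action on a $g(V)_0$-module we write as $a_{\wt a-1}$. We shall not need the
bracket.

\begin{thm}[Li]\label{main}
Let $W_2,W_3$ be weak $V$-modules, and let $U$ be a $g(V)_0$-module with
$L(0)|_U=h\in\C$. Let $\Phi(\cdot,x):U\to\Hom(W_2,W_3)\{x\}$ be a linear map
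satisfying $[L(-1),\Phi(u,x)]=\frac d{dx}\Phi(u,x)$ and {\rm(\ref{hyp})}. Assume
that each $\Phi(u,x)$ is a field; this is automatic if $W_2$ and $W_3$ are
modules.

{\rm(a)} Suppose that $\Phi$ is injective. Then there is a weak module
$W=\bigoplus_{n\in\N}W_{(h+n)}$, generated by $W_{(h)}=U$, such that $\Phi$
extends uniquely to an intertwining operator of type $\binom{W_3}{W\,W_2}$. When
$V$ is rational, irreducibility of $U$ implies that of $W$.

{\rm(b)} Suppose that $V$ is rational and that $U$ is the lowest weight subspace
of an irreducible module $W_1$. Then $\Phi$, injective or not, extends uniquely to
an intertwining operator of type $\binom{W_3}{W_1\,W_2}$.
\end{thm}

\pf We first check the assertion about fields. For $a=\omega$, equation
(\ref{hyp}) makes sense without truncation. Taking $\Res_z$ and using the
$L(-1)$-bracket formula gives $[L(0),\Phi(u,x)]=(h+x\frac d{dx})\Phi(u,x)$. So the
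coefficient of $x^{-\alpha-1}$ in $\Phi(u,x)$ changes weights by $h-\alpha-1$. If
$W_2$ and $W_3$ are modules, this forces truncation.

Applying $\Res_z(z/x)^m$ to (\ref{hyp}) gives
\[
a_{\wt a-1}^{(m)}\cdot\Phi(u)=\Phi(a_{\wt a-1}u)\qquad(m\in\Z).
\]
The right side does not depend on $m$. By (\ref{diff}),
$a_n^{(m)}\cdot\Phi(u)=0$ for all $n\ge\wt a$ and all $m$. In particular $\Phi(u)$
is local, so it lies in $G$. Setting $m=0$, we see that $\Phi:U\to G$ commutes
with the operators of degree zero, and that the operators of negative degree kill
$\Phi(U)$.

By Theorem \ref{hom}, we have to extend $\Phi$ to a $V$-homomorphism into $G$. On
a weak module generated by $U$ there is at most one such extension, so only
existence remains.

(a) Identify $U$ with $\Phi(U)$, and let $W\subseteq G$ be the submodule that it
generates. Lemma \ref{low} gives the grading of $W$, and the inclusion $W\to G$ is
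the extension. If $V$ is rational, a nonzero submodule of $W$ meets $U$ in a
nonzero $g(V)_0$-submodule, by the same lemma. If $U$ is irreducible, that
submodule of $W$ therefore contains $U$ and equals $W$.

(b) Apply Lemma \ref{low} to $T=\{(u,\Phi(u))\mid u\in U\}\subseteq W_1\oplus G$,
and let $\Gamma$ be the submodule generated by $T$. The projection
$\Gamma\to W_1$ is onto, because $U$ generates $W_1$. Its kernel meets $T$
trivially, so the kernel is zero. Hence $\Gamma$ is the graph of a
$V$-homomorphism $W_1\to G$ extending $\Phi$.\epf

\end{document}
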